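# Head–Tail Detection of Sub-MeV Dark Matter with Reflectionless Quantum Wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a dilute two-dimensional electron gas in a shallow, smoothly graded quantum well as a directional target for dark matter. A struck electron leaves through one of the two faces of the well, and only the face has to be recorded. For a reflectionless well we obtain the ejection probability in closed form, with the exact final state. We prove that in a sufficiently wide well the forward-to-backward ratio exceeds a bound that is exponential in the escape momentum and independent of the mediator. For a 15 meV well in GaAs, the bound is at least 14.7 at every accessible mass and exceeds 300 at 30 keV, whereas graphene gives a ratio of about 2. The mass threshold falls from 1.3 MeV to 7.5 keV. With ballistic collection and no background, the median experiment detects the wind at 95% confidence with five events and at $3\sigma$ with ten, the fewest possible for a two-sided counter.

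## I. Introduction

Dark matter (DM) lighter than a nucleon is naturally sought through its scattering on electrons [1]. Backgrounds at the relevant energies are poorly understood, so an excess of events will not by itself amount to a discovery. The motion of the Sun through the halo supplies a more specific signature, since recoils should point along the DM wind rather than against it [2].

Hochberg, Kahn, Lisanti, Tully and Zurek showed that two-dimensional (2D) targets give access to this head–tail signature [3]. For electrons ejected from graphene they found a forward-to-backward ratio of about 2, and a daily modulation detectable at 95% confidence with about 70 events. Later work treated nanotubes [4], density-functional initial states and general interactions [5, 6]. The calculations of Refs. [3, 5, 6] take the outgoing electron to be a plane wave, and the 4.3 eV work function restricts them to DM masses above 1.3 MeV. Hydrogenated carbon has recently been proposed as a directional target for nucleon couplings [7].

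Below an MeV, most directional proposals rely on an anisotropic total rate, as in Dirac materials [8], polar crystals [9] and bilayer graphene [10]. Time reversal makes such a spin-independent rate even under reversal of the wind [11], so it identifies an axis but not a direction along it. Quasiparticles in superconductors offer another route [12]. For light DM or light mediators, however, they emerge mainly perpendicular to the wind, and in the heavy case their forward peak is largely lost in relaxation. Doped semiconductors [13] and conducting heterostructures [14] have been studied as low-threshold targets. We know of no electron-recoil proposal with a large head–tail ratio in this mass range.

This Letter shows that a 2D target can have a head–tail ratio an order of magnitude above that of graphene, at masses two orders of magnitude lower. The momentum transferred by the DM is always strongly directional. Graphene hides most of this information because its electrons start with momenta of about 4 keV [6], more than they typically leave with. In a wide, shallow well the initial momentum is much smaller than the escape momentum. If the well is also reflectionless, the electron keeps the direction of its kick as it escapes.

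Our main result, Eq. (9), is proved for independent effective-mass electrons in a sufficiently wide well. Corrections for a real device are only estimated, in Section IV. The gains are in directionality and mass range. The layer holds far fewer electrons than graphene, and we claim no better cross-section reach at masses that graphene already covers.

## II. Dark Matter Scattering in a Quantum Well

Consider conduction electrons of effective mass $m$, free in the $xy$ plane and confined by the Pöschl–Teller potential [15]

$$
V(z)=-\frac{\nu(\nu+1)\kappa^2}{2m}\,\mathrm{sech}^2\kappa z . \tag{1}
$$

For integer $\nu$ this well reflects nothing at any energy [16]. We take $\nu$ odd. The ground state is $\psi_0\propto\mathrm{sech}^\nu\kappa z$, with binding energy $B=k_0^2/2m$, where $k_0=\nu\kappa$ is the escape momentum. Increasing $\nu$ at fixed $B$ widens the well.

The electrons occupy $\psi_0$ with in-plane momenta $|\boldsymbol\ell|<k_F$, so the sheet density is $n_s=k_F^2/2\pi$. We require the next subband to be empty, which means $k_F^2<(2\nu-1)\kappa^2$.

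Our benchmark is GaAs [17], with $m=0.067\,m_e=34.2$ keV and $B=15$ meV, giving $k_0=32.05$ eV. For rates we take $n_s=3\times10^{10}\ \mathrm{cm}^{-2}$, with Fermi energy $E_F=1.1$ meV. This fits in the lowest subband of the $\nu=9$ well, for which $1/\kappa=55$ nm.

Let $P(k|q_z)\,dk$ be the probability that a momentum transfer $\mathbf q$ ejects the electron with asymptotic normal momentum $k$. With momenta in units of $\kappa$, the Appendix shows that

$$
P(k|q_z)=\frac{\pi\mathcal N^2}{2}\,
\frac{q_z^2\;\mathrm{sech}^2[\pi(q_z-k)/2]}{\prod_{j=1}^{\nu}(k^2+j^2)}
\prod_{n=1,3,\dots,\nu-2}\left[\frac{D_n}{4n(n+1)}\right]^2 . \tag{2}
$$

Here $D_n=[(q_z+k)^2+n^2][(q_z-k)^2+n^2]$ and $\mathcal N^2=\Gamma(\nu+\tfrac12)/[\sqrt\pi\,\Gamma(\nu)]$. The deposited energy is

$$
\omega=B+\frac{k^2+|\boldsymbol\ell+\mathbf q_\parallel|^2-\ell^2}{2m}\ \ge\ B-E_F .
$$

In the normalization of Refs. [1, 3], the rates per electron for ejection toward $\pm\hat z$ are

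$$
R_\pm=\frac{\rho_\chi}{m_\chi}\frac{\bar\sigma_e}{4\pi\mu_{e\chi}^2}
\int d^3q\int_{\pm k>0}dk\,P(k|q_z)\,\big\langle W(q,\omega)\,G(\mathbf q,\omega)\big\rangle_{\boldsymbol\ell}\, . \tag{3}
$$

The brackets average over the Fermi disk, $\bar\sigma_e$ is the reference cross section, and $\mu_{e\chi}$ is the reduced mass of the DM and a bare electron. The factor $W=|F_{\rm DM}(q)/\epsilon(\omega)|^2$ contains the mediator form factor and the screening by the host [18]. We assume only that $W$ is positive and continuous for $q>0$.

The function $G$ is the halo average of $\delta(\omega+q^2/2m_\chi-\mathbf q\cdot\mathbf v)$. We adopt the halo of Ref. [3]: a truncated Maxwellian with $\rho_\chi=0.4\ \mathrm{GeV/cm^3}$, $v_0=220$ km/s, $v_{\rm esc}=550$ km/s and wind speed $w=232$ km/s. With the wind along $+\hat z$ [19],

$$
G=\frac{\left[e^{-(v_{\min}-wq_z/q)^2/v_0^2}-e^{-v_{\rm esc}^2/v_0^2}\right]_+}{\sqrt\pi\,N_{\rm esc}\,v_0\,q},
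\qquad v_{\min}=\frac{\omega}{q}+\frac{q}{2m_\chi}, \tag{4}
$$

where $[x]_+=\max(x,0)$ and $N_{\rm esc}\simeq0.994$.

In a wide well, the electron recoils as a free particle at rest and escapes along its kick whenever $|q_z|>k_0$. More precisely, we prove in the Appendix that as $\nu\to\infty$ at fixed $B$,

$$
R_\pm\to\frac{\rho_\chi}{m_\chi}\frac{\bar\sigma_e}{4\pi\mu_{e\chi}^2}
\int_{\pm q_z>k_0}d^3q\;WG\,\Big|_{\omega=q^2/2m}. \tag{5}
$$

In this limit $v_{\min}=q/2\mu$, where $1/\mu=1/m+1/m_\chi$ involves the effective mass. The rate is nonzero if $k_0<2\mu v_{\max}$, with $v_{\max}=v_{\rm esc}+w$. For the benchmark this means $m_\chi>7.5$ keV.

To gauge the size of the signal, consider an ultralight dark photon that gives the DM an effective charge $Qe$. Then $\bar\sigma_e|F_{\rm DM}|^2/4\pi\mu_{e\chi}^2=4\alpha^2Q^2/q^4$. Define $y=q/k_0$, $s=w/v_0$ and $x_0=k_0/2\mu v_0$. We drop the halo truncation here, which changes the forward rates below by at most about 2%. The angular integral in Eq. (5) then gives

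$$
R_\pm=\frac{4\pi\alpha^2Q^2\rho_\chi}{m_\chi\,w\,k_0^2}\,J_\pm,\qquad
J_\pm=\int_1^\infty\frac{\Delta_\pm(y)\,dy}{y^3\,|\epsilon(By^2)|^2}, \tag{6}
$$

with $\Delta_\pm=\pm[\mathrm{erf}(x_0y\mp s/y)-\mathrm{erf}(x_0y\mp s)]$.

For GaAs, $\epsilon(\omega)=10.9\,(\omega_{\rm LO}^2-\omega^2)/(\omega_{\rm TO}^2-\omega^2)$ away from the damped resonances at $\omega_{\rm TO}=33.3$ meV and $\omega_{\rm LO}=36.2$ meV [17]. We count only $y\le1.4$, or $\omega\le29.4$ meV, where the electron cannot emit an optical phonon. This underestimates the rate.

The weight $1/(y^3\epsilon^2)$ equals $(3.99,\,2.82,\,1.87,\,0.92)\times10^{-3}$ at $y=1.1,\,1.2,\,1.3,\,1.4$, and $\Delta_\pm(1)=0$. Simpson's rule on these five points gives Table I.

| $m_\chi$ (keV) | $x_0$ | $\Delta_+$ at $y=1.1,\ 1.2,\ 1.3,\ 1.4$ | $10^4J_+$ | $n_sR_+$ ($\mathrm{m^{-2}\,yr^{-1}}$) |
|---|---|---|---|---|
| 15 | 2.094 | 0.020, 0.018, 0.012, 0.006 | 0.17 | 0.04 |
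| 30 | 1.366 | 0.085, 0.126, 0.135, 0.124 | 1.06 | 0.12 |
| 50 | 1.075 | 0.105, 0.178, 0.221, 0.237 | 1.52 | 0.10 |
| 100 | 0.856 | 0.108, 0.197, 0.265, 0.310 | 1.70 | 0.057 |
| 1000 | 0.660 | 0.100, 0.192, 0.272, 0.337 | 1.67 | 0.0056 |

*Table I. Forward rate for one layer in the wide-well limit, for $Q=3\times10^{-11}$. The last column is $3.35\times10^4\,J_+\,(\mathrm{keV}/m_\chi)$ and scales as $Q^2$.*

Freeze-in production requires $Q$ of a few times $10^{-11}$ in this mass range [20]. At that coupling, five events for masses of 30–100 keV take 40–90 $\mathrm{m^2\,yr}$. The graphene design of Ref. [3] has an area of $10^6\ \mathrm{m^2}$.

## III. Directional Detection

We first show that transparency of the well is necessary for a large asymmetry. Take any real, symmetric, short-range potential with an even ground state. Its real standing waves behave at large $|z|$ as

$$
u_e\to\cos(k|z|+\delta_e),\qquad u_o\to\mathrm{sgn}(z)\sin(k|z|+\delta_o).
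$$

The states that are outgoing only toward $\pm\hat z$ are $e^{-i\delta_e}u_e\pm ie^{-i\delta_o}u_o$. The ejection amplitudes are therefore $e^{i\delta_e}M_e\pm e^{i\delta_o}M_o$, where $M_e=\int u_e\psi_0\cos q_zz\,dz$ and $M_o=\int u_o\psi_0\sin q_zz\,dz$ are real. This is a one-dimensional form of Watson's theorem [21].

The transmission amplitude of the well is $t=(e^{2i\delta_e}+e^{2i\delta_o})/2$, so $|t|=|\cos(\delta_e-\delta_o)|$. It follows that

$$
\frac{|P(k|q_z)-P(-k|q_z)|}{P(k|q_z)+P(-k|q_z)}
=\frac{2|M_eM_o|}{M_e^2+M_o^2}\,|t(k)|\le|t(k)| . \tag{7}
$$

For any halo and mediator, the asymmetry $A=(R_+-R_-)/(R_++R_-)$ is thus at most the event average of $|t|$. A generic well has $t\to0$ at threshold, and a plane-wave final state misses this suppression.

The well of Eq. (1) has $|t|=1$ and comes exponentially close to saturating Eq. (7). Every factor in Eq. (2) except the hyperbolic secant is even in $k$. For $q_z,k>0$, therefore,

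$$
\frac{P(-k|q_z)}{P(k|q_z)}
=\frac{\cosh^2[\pi(q_z-k)/2\kappa]}{\cosh^2[\pi(q_z+k)/2\kappa]}
\le\left(e^{-\pi\nu q_z/k_0}+e^{-\pi\nu k/k_0}\right)^2 . \tag{8}
$$

This holds at every odd $\nu$. For $\nu=9$ and $q_z\ge k_0$, an electron that clears the threshold by only $0.01B$ has $k=0.1k_0$. It leaves against its kick with probability below 0.4%.

The exit face thus measures the sign of $q_z$. The escape threshold also removes the soft collisions, in which that sign is least correlated with the wind. Together these effects give our main result.

*Fix $B$, the function $W$, and any DM mass with $2\mu v_{\max}>k_0$. For all sufficiently large odd $\nu$, and any filling of the lowest subband,*

$$
\frac{R_+}{R_-}>e^{\Lambda_0},\qquad
\Lambda_0=\frac{2wk_0}{\mu v_0^2}
=\frac{2w}{v_0^2}\sqrt{\frac{2B}{m}}\left(1+\frac{m}{m_\chi}\right). \tag{9}
$$

To prove it, pair each $\mathbf q$ in the forward integral of Eq. (5) with $-\mathbf q$ in the backward one. The two points have the same $W$ and the same $v_{\min}=q/2\mu$. Their Gaussians in Eq. (4) differ by a factor $e^\Lambda$, where

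$$
\Lambda=\frac{4v_{\min}\,w\,q_z}{q\,v_0^2}=\frac{2wq_z}{\mu v_0^2}>\Lambda_0 .
$$

This step is the familiar recoil kinematics of a free target [2, 19]. The truncation only increases the contrast, because $[e^\Lambda a-b]_+\ge e^\Lambda[a-b]_+$ for $a,b\ge0$.

Hence $G(\mathbf q)-e^{\Lambda_0}G(-\mathbf q)$ is nonnegative for $q_z>k_0$, and it is positive wherever $G(\mathbf q)>0$. That region has nonzero volume by the condition on the mass. By Eq. (5), $R_+-e^{\Lambda_0}R_-$ tends to a strictly positive limit, so it is positive for all large enough $\nu$. This proves Eq. (9).

The bound requires no cut on energy or angle. For the benchmark, $\Lambda_0=2.690\,(1+34.2\ \mathrm{keV}/m_\chi)$, with the values shown in Table II.

| $m_\chi$ | 30 keV | 50 keV | 100 keV | 1 MeV | 10 MeV–10 GeV |
|---|---|---|---|---|---|
| Quantum well | $>310$ | $>92$ | $>37$ | $>16$ | $>14.7$ |
| Graphene [3] | no signal | no signal | no signal | no signal | $\simeq2$ |

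*Table II. Forward-to-backward ratio with the wind normal to the layer.*

The bound has some slack. The quadrature of Table I, applied also to $\Delta_-$, gives $J_+/J_-\simeq53$ at 100 keV and $21$ at 1 MeV. A deeper well raises the ratio further, at the cost of rate and mass threshold.

To convert the ratio into an event count, suppose the layer tracks the wind, as in Ref. [6], and is turned over at regular intervals. An event unrelated to the wind is then equally likely to be labeled forward or backward. Finding all of $N$ events forward has the one-sided $p$-value $2^{-N}$. No two-sided counter can therefore reach 95% confidence with fewer than five events, or $3\sigma$ with fewer than ten.

By Eq. (9), a signal event is forward with probability above $14.7/15.7>0.936$. We have

$$
0.936^{5}>0.71,\qquad 0.936^{10}>0.51 , \tag{10}
$$

so the median background-free experiment attains both minima at every accessible mass.

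In the same tracking arrangement, graphene has $A\simeq1/3$. The usual estimate $N\simeq Z^2/A^2$ for a significance $Z$ [22] then gives about 24 events for 95% confidence and 81 for $3\sigma$. The figure of 70 in Ref. [3] refers to a fixed detector. When backgrounds dominate, the required exposure at equal signal and background rates scales as $A^{-2}$. Our $A>0.87$ reduces it by a factor of at least 6.8.

## IV. Conceptual Experimental Design

This section sketches a possible device and identifies its departures from the model. The numbers here are order-of-magnitude estimates.

### A. Detector configuration

Smooth wells of the required width can be grown by grading the aluminum fraction in AlGaAs [23]. Equation (1) is the total potential, so the grown profile must compensate for the static Hartree and exchange potentials of the electrons. The benchmark well is 16.7 meV deep.

An absorbing collector lies on each side of the well, following the double-sided layout of Ref. [3]. Charge-sensitive infrared phototransistors already register single electrons leaving a GaAs well through the conductance of a nearby channel [24]. A calorimetric collector could instead register the 14 meV or more that the electron carries above the Fermi level.

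One well with its collectors would be about a micron thick, so 100 $\mathrm{m^2}$ corresponds to about 100 $\mathrm{cm^3}$ of epitaxial material. Neither readout has been demonstrated over anything close to this area.

### B. Directionality

The corrections to Eq. (5) are governed by the initial momentum spread. For the benchmark, $\langle p_z^2\rangle/k_0^2=1/(2\nu+1)\simeq0.05$ and $k_F^2/k_0^2\simeq0.07$. These are small, but we have not proved that $\nu=9$ is large enough for Eq. (9) to hold with its full constant. Equations (2)–(4) give the exact integral for any particular well. A larger $\nu$ reduces the corrections, while the allowed density falls as $1/\nu$.

Interactions among the electrons are also modest. The peak density is $9\times10^{15}\ \mathrm{cm^{-3}}$, which gives a plasma frequency $\omega_p\simeq3.8$ meV and dynamical screening of order $(\omega_p/B)^2\simeq0.06$. The probability of a hard collision on the way out is of order $\pi n_s(\alpha/\epsilon B)^2\simeq0.05$.

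Below the optical-phonon energy, hot electrons in clean GaAs heterostructures travel ballistically over micron distances [25]. Alloy scattering, reflection at the collectors and phonon emission by faster electrons will nevertheless redirect some events. If a fraction $f$ is randomized, $A$ becomes $(1-f)A$. Five events still suffice for $f\le0.15$, and the asymmetry stays above the ideal graphene value for $f\le0.6$.

### C. Single-electron backgrounds

Thermal emission is suppressed by $e^{-(B-E_F)/T}\sim e^{-160}$ at 1 K. Tunneling through a barrier of thickness $L$ is suppressed by $e^{-2k_0L}$, with $1/k_0=6.2$ nm. Charge readout therefore needs $L\simeq0.3\ \mu$m, which lengthens the ballistic path. Calorimetric readout avoids this requirement, because equilibrium tunneling does not produce hot electrons.

Stray far-infrared light and secondaries from radioactivity are likely to dominate, and we have not calculated their rates. Photon absorption transfers negligible momentum. The ratio in Eq. (8) tends to one as $q_z\to0$, so this background ejects electrons equally through both faces, whichever side the light comes from. It can dilute the asymmetry but cannot imitate it.

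## V. Conclusions

The factor of two found for graphene is not a limit on the directionality of 2D targets. The asymmetry of a symmetric well is bounded by its transmission amplitude, and a wide reflectionless well has a forward-to-backward ratio exponential in its escape momentum. For a 15 meV well in GaAs, the ratio exceeds 14.7 for any mediator form factor and any DM mass above 7.5 keV. Five to ten events then establish the direction of the wind. At freeze-in couplings and masses of 30–100 keV, this takes an exposure of order $10^2\ \mathrm{m^2\,yr}$.

The open questions are mainly experimental: the fraction of electrons that reach the correct collector, the dark count, and readout over a large area. The first two could be studied in a single small device.

## Appendix: Electron Wavefunctions

### Ejection amplitude

Set $\kappa=1$ and write $q=q_z$, $S=\mathrm{sech}\,z$ and $T=\tanh z$. We use the standard factorization of the Pöschl–Teller problem [16, 26]. Let $h_j=-\partial^2-j(j+1)S^2$ and $a_j=\partial+jT$. Then

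$$
a_j^\dagger a_j=h_j+j^2,\qquad a_ja_j^\dagger=h_{j-1}+j^2 .
$$

The ground state and continuum states of $h_\nu$ are therefore

$$
\psi_0=\mathcal N S^\nu,\qquad
\psi_k=\frac{a_\nu^\dagger\cdots a_1^\dagger\,e^{ikz}}{\prod_{j=1}^\nu(k^2+j^2)^{1/2}} . \tag{A1}
$$

At both infinities, $\psi_k$ is $e^{ikz}$ times a phase. It is thus the exact outgoing state of momentum $k$, and $P=|\langle\psi_k|e^{iqz}|\psi_0\rangle|^2/2\pi$.

Since $a_j=S^j\,\partial\,S^{-j}$, the product telescopes: $a_1\cdots a_\nu=(S\partial)^\nu S^{-\nu}$. Integration by parts gives

$$
P=\frac{\mathcal N^2|I_\nu|^2}{2\pi\prod_{j=1}^\nu(k^2+j^2)},\qquad
I_n=\int dz\,e^{-ikz}f_n,\qquad f_n=(S\partial)^ne^{iqz}. \tag{A2}
$$

There are no boundary terms, because the integrands decay exponentially for $n\ge1$.

With $u=\sinh z$ we have $S\partial=d/du$, and $f_0$ obeys $(1+u^2)\,\partial_u^2f_0+u\,\partial_uf_0+q^2f_0=0$. Differentiate this $n$ times in $u$ and return to $z$. With $L_n=\partial^2+n^2+q^2$ and primes denoting $z$ derivatives,

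$$
L_nf_n=-2nTf_n',\qquad f_{n+2}=S^2(f_n''-Tf_n'). \tag{A3}
$$

The second relation is just the definition of $f_{n+2}$. Using $T'=S^2$, $T''=-2S^2T$ and the derivative of the first relation,

$$
L_n(Tf_n')=2S^2(f_n''-Tf_n')-2nS^2Tf_n'-2nT^2f_n'' .
$$

Substituting $T^2=1-S^2$ turns the right side into $2(n+1)f_{n+2}-2nf_n''$. Hence

$$
(L_n^2-4n^2\partial^2)f_n=-4n(n+1)f_{n+2}. \tag{A4}
$$

In Fourier space the operator on the left is $(n^2+q^2-k^2)^2+4n^2k^2=D_n$. Also $f_1=iq\,e^{iqz}S$, whose transform is elementary. Therefore

$$
I_{n+2}=-\frac{D_n}{4n(n+1)}\,I_n,\qquad I_1=i\pi q\,\mathrm{sech}\frac{\pi(q-k)}{2}. \tag{A5}
$$

Inserting this in Eq. (A2) gives Eq. (2).

As a check, the $\nu=1$ well has no excited bound state, so its continuum must exhaust the $f$-sum rule. Equation (2) indeed gives $\int dk\,(k^2+1)P=q^2$ in that case.

### Wide-well limit

Restore units and let $H=p_z^2/2m+V$. Since $H\psi_0=-B\psi_0$,

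$$
\left(H-\frac{q_z^2-k_0^2}{2m}\right)e^{iq_zz}\psi_0=\frac{q_z}{m}\,e^{iq_zz}\,p_z\psi_0 . \tag{A6}
$$

In the ground state $\langle\mathrm{sech}^2\kappa z\rangle=2\nu/(2\nu+1)$, so $\langle p_z^2\rangle=k_0^2\langle\tanh^2\kappa z\rangle=k_0^2/(2\nu+1)$. Chebyshev's inequality then bounds the distribution of the final normal energy $E$. For any $\eta>0$,

$$
\mathrm{Prob}\left(\left|E-\frac{q_z^2-k_0^2}{2m}\right|>\eta\right)\le\frac{q_z^2k_0^2}{(2\nu+1)\,m^2\eta^2}. \tag{A7}
$$

Now let $\nu\to\infty$ at fixed $k_0$. If $|q_z|<k_0$, the energy concentrates at a negative value and the ejection probability tends to zero.

If $|q_z|>k_0$, the ejection probability tends to one and $|k|$ concentrates at $(q_z^2-k_0^2)^{1/2}>0$. By Eq. (8) and the symmetry $P(-k|-q_z)=P(k|q_z)$, the probability that $k$ and $q_z$ have opposite signs tends to zero. The subband condition gives $k_F^2<2k_0^2/\nu\to0$, so $\omega$ concentrates at $q^2/2m$, uniformly over the Fermi disk.

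It remains to exchange the limit with the $\mathbf q$ integral. For $\nu\ge5$ we have $\omega\ge B-E_F>B/2$. Since $G$ vanishes for $v_{\min}>v_{\max}$, the integrand of Eq. (3) is supported in the compact region

$$
\frac{B}{2v_{\max}}\le q\le2m_\chi v_{\max},\qquad \frac B2\le\omega\le\frac12m_\chi v_{\max}^2 .
$$

There $WG$ is bounded and continuous, and $\int P\,dk\le1$. The $k$ integral therefore converges for every $\mathbf q$ with $|q_z|\ne k_0$ and is uniformly bounded. Dominated convergence gives Eq. (5).
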